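\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\Sph}{\mathbb S^2}

\begin{document}

\title[The first positive Neumann eigenvalue on the sphere]{A short proof of the isoperimetric inequality for the first positive Neumann eigenvalue on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Provenzano and Savo: a simply connected spherical domain which is not a cap has smaller first positive Neumann eigenvalue than the cap of equal area. The proof uses one explicit test function, obtained by transplanting the logarithmic derivative of an eigenfunction of the cap. It requires no regularity of the boundary.
\end{abstract}

\maketitle

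\section{Introduction}

Which simply connected domain of the unit sphere $\Sph$, of a given area, has the largest first positive Neumann eigenvalue $\mu_2$? Provenzano and Savo \cite{PS} showed that the answer is the spherical cap, whatever the area. The purpose of this note is to derive their theorem from one explicit test function.

\begin{thm}\label{main}
If $\Omega\subset\Sph$ is a simply connected domain and $\Omega^\star$ is a geodesic disk of the same area, then
\begin{equation}\label{mainineq}
\mu_2(\Omega)\leq\mu_2(\Omega^\star).
\end{equation}
Equality occurs exactly when $\Omega$ is a geodesic disk.
\end{thm}

{\bf History of the problem.} The planar inequality is due to Szeg\H{o} \cite{Sz}, who transplanted the eigenfunctions of the disk by a conformal map. On the sphere this method gives \eqref{mainineq} for $|\Omega|\leq 2\pi$ (Bandle \cite{Ba}) and, after substantial refinement, for $|\Omega|\leq\frac{16}{17}\,4\pi$ (Langford and Laugesen \cite{LL}). The obstacle is that the radial profile of the eigenfunction of a large cap is not monotone. The topological hypothesis cannot be dropped \cite{BLMN,PS}.

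\smallskip

Provenzano and Savo removed the area restriction by choosing the profile differently. To each point of $\Omega$ they attach a singular Sturm--Liouville problem, derived from an Aharonov--Bohm Laplacian with pole at that point. They compare its first eigenvalue with that of the cap by a deformation and the Feynman--Hellmann formula. They then look for a pole whose eigenfunction satisfies the orthogonality condition. This last step is the longest, because the eigenfunction must be followed as the pole approaches $\partial\Omega$. It is done by proving convergence to a Steklov problem, with the help of \cite{GKL}.

\smallskip

The method has since been extended. Chen and Yang obtained the bound for the harmonic mean of $\mu_2$ and $\mu_3$ (see the account in \cite{HLWZ}), and Hu, Liu, Wu and Zou \cite{HLWZ} carried it over to Lipschitz surfaces. These results rely on the comparison and the choice of pole of \cite{PS}. Two-pole versions give sharp bounds for the third Neumann eigenvalue (Liu, Long and Zou \cite{LLZ}, who compare positive integral kernels) and for the third Robin eigenvalue (Wang and Wang \cite{WW}).

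\subsection{Sketch of the proof of Theorem \ref{main}}
Let $\D$ be the unit disk of $\mathbb C$.

\smallskip

{\it Step 1.} The cap has a second eigenfunction $h(t)e^{i\theta}$, where $t$ is the distance from the center. We regard $R=\sin t\;h'(t)/h(t)$ as a function of the enclosed area, divided by $2\pi$. It solves a Riccati equation, and $|R|\leq1$.

\smallskip

{\it Step 2.} Given a conformal map $\Phi:\D\to\Omega$, let $2\pi a(r)$ be the area of $\Phi(\{|z|<r\})$. The test function is
\begin{equation}\label{test}
u_\Phi\big(\Phi(re^{i\theta})\big)=f(r)e^{i\theta},\qquad f(r)=\exp\Big(-\int_r^1R(a(s))\,\frac{ds}{s}\Big).
\end{equation}
Differentiating $Rf^2$ and using the isoperimetric inequality, we find that the Rayleigh quotient of $u_\Phi$ is at most $\mu_2(\Omega^\star)$.

\smallskip

{\it Step 3.} Formula \eqref{test} shows that $u_\Phi$ tends to a constant of modulus one as $\Phi(0)$ approaches the boundary. Dominated convergence and Brouwer's theorem then give a map $\Phi$ for which $u_\Phi$ has mean zero.

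\subsection{Final remarks}
The ingredients have earlier sources. From \cite{PS} we take the idea of adapting the profile $f$ to the domain and to the pole. The Riccati equation and the bound on $R$ appear in the proof of \cite[Lemma 5.1]{PS} and in \cite{MPS}, where they determine the sign of the derivative of an eigenvalue. The same function of the area is central in \cite{WW}. Lemma \ref{area} is classical, and is also used in \cite{PS}. Step 3 follows the center of mass argument of Szeg\H{o} \cite{Sz} and Hersch \cite{He}. Logarithmic derivatives were transplanted according to area by Bossel \cite{Bo} and Daners \cite{Da}, to bound the first Robin eigenvalue from below. The computation in Step 2 is the Riccati substitution of Sturm comparison theory.

\smallskip

The simplification lies in using $R$ to write down the profile, instead of minimizing over all profiles. No eigenvalue problem then depends on the pole, so we need no perturbation theory, kernel comparison or Steklov limit. The magnetic Laplacian is not needed either.

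\smallskip

{\bf Organization of the paper.} Section \ref{sec_pre} fixes the notation and Section \ref{sec_cap} introduces $R$. In Section \ref{sec_main} we deduce Theorem \ref{main} from Theorems \ref{energy} and \ref{center}, whose proofs occupy Sections \ref{sec_energy} and \ref{sec_center}. Appendix \ref{app} proves a known fact about caps, and treats domains of area $4\pi$ and surfaces with an upper curvature bound.

\section{Preliminaries: Rayleigh quotient and conformal maps}\label{sec_pre}

For any domain $\Omega\subset\Sph$ we set
\begin{equation}\label{rayleigh}
\mu_2(\Omega)=\inf\left\{\frac{\int_\Omega|\nabla u|^2}{\int_\Omega|u|^2}\ :\ 0\neq u\in H^1(\Omega;\mathbb C),\ \int_\Omega u=0\right\}.
\end{equation}
This is the first positive Neumann eigenvalue whenever the Neumann spectrum is discrete, for instance when $\partial\Omega$ is Lipschitz.

Until the end of Section \ref{sec_center}, $\Omega$ is simply connected and
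$$
|\Omega|=2\pi m,\qquad 0<m<2,\qquad \mu\doteq\mu_2(\Omega^\star).
$$
The remaining case $|\Omega|=4\pi$, which cannot occur if $\Omega$ has a nonempty smooth boundary, is settled in Appendix \ref{app_full}.

By the Riemann mapping theorem there is a conformal diffeomorphism $\Phi:\D\to\Omega$. It pulls the round metric back to $\rho^2|dz|^2$, with $\rho$ smooth and positive in $\D$. Put
$$
\Omega_r=\Phi(\{|z|<r\}),\qquad a(r)=\frac{|\Omega_r|}{2\pi}=\frac1{2\pi}\int_{|z|<r}\rho^2\,dx\,dy .
$$
The function $a$ is smooth on $(0,1)$ and increases from $0$ to $m$.

We shall use the isoperimetric inequality on $\Sph$ (see \cite{Os}): a domain of area $A$ bounded by a smooth Jordan curve of length $L$ satisfies $L^2\geq A(4\pi-A)$, with equality only for geodesic disks.

\begin{lem}\label{area}
On $(0,1)$ we have $ra'\geq a(2-a)$. If equality holds for all $r$, then $\Omega$ is a geodesic disk.
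\end{lem}

\begin{proof}
The isoperimetric and Cauchy--Schwarz inequalities give
$$
4\pi^2a(2-a)\leq|\partial\Omega_r|^2=\Big(\int_0^{2\pi}\rho\,r\,d\theta\Big)^2\leq2\pi r^2\int_0^{2\pi}\rho^2\,d\theta=4\pi^2ra'.
$$
If equality holds for all $r$, every $\Omega_r$ is a geodesic disk. Then so is their increasing union $\Omega$.
\end{proof}

\section{The logarithmic derivative on a spherical cap}\label{sec_cap}

Let $(t,\theta)$ be polar coordinates at the center of $\Omega^\star$. The radius $T$ of $\Omega^\star$ satisfies $1-\cos T=m$. It is known that $\mu$ has an eigenfunction $h(t)e^{i\theta}$ with $h>0$ on $(0,T]$; see \cite[Proposition 6.1]{LLR}, or Appendix \ref{app_cap} for a proof. Thus
\begin{equation}\label{ode}
(\sin t\;h')'=\Big(\frac1{\sin t}-\mu\sin t\Big)h,\qquad h'(T)=0 .
\end{equation}
The indicial roots of \eqref{ode} at $t=0$ are $\pm1$ and $h$ is bounded, so $h$ is smooth up to $0$, with $h(0)=0<h'(0)$. Define $R$ on $(0,m]$ by
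$$
R(1-\cos t)=\frac{\sin t\;h'(t)}{h(t)} .
$$
Then $R$ is smooth on $(0,m]$ and extends continuously to $[0,m]$, with
$$
R(0)=1,\qquad R(m)=0 .
$$

\begin{lem}\label{riccati}
For $0<a\leq m$ we have $|R(a)|<1$ and
\begin{equation}\label{ric}
R'(a)+\mu=\frac{1-R(a)^2}{a(2-a)} .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{ode}, the derivative of $\sin t\;h'/h$ with respect to $t$ is $(1-R^2)/\sin t-\mu\sin t$. For $a=1-\cos t$ we have $da/dt=\sin t$ and $\sin^2t=a(2-a)$, and \eqref{ric} follows.

Suppose that $|R|\geq1$ somewhere in $(0,m]$. As $R(0)=1$ and $R(m)=0$, the maximum of $R^2$ is then attained at an interior point. There $R^2\geq1$ and $R'=0$, which contradicts \eqref{ric} because $\mu>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_main}

For each conformal diffeomorphism $\Phi:\D\to\Omega$, define $u_\Phi$ by \eqref{test}, with $u_\Phi=0$ at $\Phi(0)$. We need two facts. The first one holds for all $\Phi$.

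\begin{thm}\label{energy}
The function $u_\Phi$ is bounded by a constant depending only on $m$. It belongs to $H^1(\Omega;\mathbb C)$, and
$$
\int_\Omega|\nabla u_\Phi|^2\leq\mu\int_\Omega|u_\Phi|^2 .
$$
The inequality is strict unless $\Omega$ is a geodesic disk.
\end{thm}

The second one provides the orthogonality to constants.

\begin{thm}\label{center}
The map $\Phi$ can be chosen so that $\int_\Omega u_\Phi=0$.
\end{thm}

For this choice of $\Phi$, the function $u_\Phi$ is admissible in \eqref{rayleigh}, and therefore
$$
\mu_2(\Omega)\leq\frac{\int_\Omega|\nabla u_\Phi|^2}{\int_\Omega|u_\Phi|^2}\leq\mu=\mu_2(\Omega^\star).
$$
The second inequality is strict if $\Omega$ is not a geodesic disk, while a geodesic disk is congruent to $\Omega^\star$. This proves Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{energy}}\label{sec_energy}

Choose $\delta>0$ such that $R\geq0$ on $[0,\delta]$. We have
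$$
-\frac{R(a(s))}{s}\leq\frac{a'(s)}{\delta(2-m)}\qquad(0<s<1).
$$
Indeed, if $a(s)\leq\delta$ the left side is nonpositive, and otherwise $|R|\leq1$ and $sa'(s)\geq\delta(2-m)$ by Lemma \ref{area}. Integrating, we get the uniform bound $\log f\leq m/(\delta(2-m))$.

Now write $R$ for $R(a(r))$. By definition $rf'=Rf$. Conformal invariance of the Dirichlet integral gives
$$
\int_\Omega|\nabla u_\Phi|^2=2\pi\int_0^1(1+R^2)\frac{f^2}{r}\,dr,\qquad
\int_\Omega|u_\Phi|^2=2\pi\int_0^1f^2a'\,dr .
$$
By the Riccati equation \eqref{ric},
$$
\frac{d}{dr}(Rf^2)=\Big(\frac{1-R^2}{a(2-a)}-\mu\Big)a'f^2+2R^2\frac{f^2}{r},
$$
which we rearrange as
\begin{equation}\label{key}
\frac{d}{dr}(Rf^2)+\mu f^2a'=(1+R^2)\frac{f^2}{r}+(1-R^2)\Big(\frac{ra'}{a(2-a)}-1\Big)\frac{f^2}{r}.
\end{equation}
The last term is nonnegative by Lemmas \ref{area} and \ref{riccati}.

The product $Rf^2$ tends to zero at both ends of $(0,1)$. As $r\to1$ we have $R\to0$ and $f\to1$. As $r\to0$ we have $R\to1$, so the integral in \eqref{test} diverges and $f\to0$. Integration of \eqref{key} thus yields
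$$
\mu\int_\Omega|u_\Phi|^2=\int_\Omega|\nabla u_\Phi|^2+2\pi\int_0^1(1-R^2)\Big(\frac{ra'}{a(2-a)}-1\Big)\frac{f^2}{r}\,dr .
$$
This is the required inequality. In particular $u_\Phi$ has finite energy. Being bounded, and smooth away from one point, it lies in $H^1(\Omega;\mathbb C)$. Finally $(1-R^2)f^2>0$ on $(0,1)$, so equality forces $ra'\equiv a(2-a)$, and then $\Omega$ is a geodesic disk by Lemma \ref{area}.\qed

\section{Proof of Theorem \ref{center}}\label{sec_center}

Fix one map $\Phi$, with conformal factor $\rho^2$. For $z\in\D$ and $q\in\overline\D$ let
$$
M_q(z)=\frac{z-q}{1-\bar qz}.
$$
This is continuous in $q$, and it equals $-q$ when $|q|=1$. For $q\in\D$ consider the conformal map $\Phi_q=\Phi\circ M_q^{-1}$. Its area function is
$$
a_q(s)=\frac1{2\pi}\int_{|M_q|<s}\rho^2\,dx\,dy ,
$$
which is continuous in $q\in\D$ for each $s\in(0,1)$, since circles have measure zero. By \eqref{test}, for $z\neq q$,
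$$
F(q,z)\doteq u_{\Phi_q}(\Phi(z))=M_q(z)\exp\Big(\int_{|M_q(z)|}^1\big(1-R(a_q(s))\big)\frac{ds}{s}\Big).
$$
Set $F(q,z)=-q$ when $|q|=1$.

For fixed $z$, the function $F(\cdot,z)$ is continuous on $\overline\D\setminus\{z\}$. At interior points this follows from dominated convergence. At boundary points it holds because the exponent lies between $0$ and $-2\log|M_q(z)|$, which tends to $0$. Moreover $F$ is bounded by Theorem \ref{energy}, and $\rho^2$ is integrable. By dominated convergence again,
$$
V(q)=\int_\D F(q,z)\,\rho(z)^2\,dx\,dy
$$
is continuous on $\overline\D$, and $V(q)=-|\Omega|\,q$ on $\partial\D$.

If $V$ had no zero, $-V/|V|$ would retract $\overline\D$ onto $\partial\D$, contrary to Brouwer's theorem. Hence $V(q)=0$ for some $q\in\D$, which means that $\int_\Omega u_{\Phi_q}=0$.\qed

\appendix
\section{}\label{app}

\subsection{The second eigenfunction of a cap}\label{app_cap}
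Separate variables on $\Omega^\star$ (see \cite[\S II.5]{Ch}). The eigenvalues with angular factor $e^{ik\theta}$ increase with $|k|$. So $\mu=\min\{\lambda,\nu\}$, where $\lambda$ is the first positive eigenvalue with a radial eigenfunction $w$, and
$$
\nu=\min_{y\neq0}\frac{\int_0^T\big(y'^2+y^2/\sin^2t\big)\sin t\,dt}{\int_0^Ty^2\sin t\,dt}
$$
is the lowest eigenvalue for $k=1$. The minimizer, a first Sturm--Liouville eigenfunction, can be taken positive on $(0,T]$. It remains to see that $\nu\leq\lambda$.

Differentiating $w''+\cot t\;w'+\lambda w=0$ shows that $y=w'\not\equiv0$ solves the differential equation in \eqref{ode} with $\lambda$ in place of $\mu$. Also $y$ is smooth on $[0,T]$ and $y(0)=y(T)=0$. Multiplying the equation by $y$ and integrating by parts, we see that the above quotient equals $\lambda$ for this $y$. Hence $\nu\leq\lambda$.

\subsection{Domains of area $4\pi$}\label{app_full}
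Here $\Omega^\star$ is the sphere, possibly with one point removed, and $\mu_2(\Omega^\star)=2$. If $\Omega$ omits at most one point, it is itself such a disk and there is nothing to prove. Otherwise $\Omega$ is conformal to a hemisphere.

We use Hersch's lemma \cite{He}: any finite measure without atoms on $\Sph\subset\mathbb R^3$ can be pushed forward by a M\"obius transformation to one whose center of mass is the origin. It gives a conformal map $X=(X_1,X_2,X_3)$ of $\Omega$ onto a cap $B$ with $|B|<4\pi$, such that $\int_\Omega X_j=0$ for each $j$. Since $\sum_jX_j^2=1$, \eqref{rayleigh} yields
\begin{equation}\label{hersch}
\mu_2(\Omega)\,|\Omega|\leq\sum_{j=1}^3\int_\Omega|\nabla X_j|^2=2|B|<8\pi .
\end{equation}
Thus $\mu_2(\Omega)<2$, and Theorem \ref{main} holds in this case as well.

\subsection{Surfaces with an upper curvature bound}
The argument also proves \cite[Theorem 1.3]{PS}. This states \eqref{mainineq} for a compact simply connected surface $\Omega$ with boundary, Gaussian curvature at most $K$ and $K|\Omega|\leq4\pi$, where $\Omega^\star$ is now the disk of constant curvature $K$ and area $|\Omega|$.

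Suppose first that $K|\Omega|<4\pi$, and take $\Phi$ from the uniformization theorem. Replace $\sin t$ by the solution of $S''+KS=0$, $S(0)=0$, $S'(0)=1$, and replace $1-\cos t$ by $a=\int_0^tS$. Then $S^2=a(2-Ka)$ and $(S'/S)'=-S^{-2}$, so Section \ref{sec_cap} and Appendix \ref{app_cap} hold with $2-Ka$ in place of $2-a$. The same is true of the inequality in Lemma \ref{area}, by Bol's inequality $L^2\geq A(4\pi-KA)$ for simply connected domains of curvature at most $K$ (see \cite{CF}). Sections \ref{sec_energy} and \ref{sec_center} then apply, with $\min\{2,2-Km\}$ in place of $2-m$.

If $K|\Omega|=4\pi$, then \eqref{hersch} gives $\mu_2(\Omega)<2K=\mu_2(\Omega^\star)$.

\end{document}
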